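\documentclass[a4paper, abstract=true, headings=small]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kf}{\mathsf{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the strong density theorem for Sobolev maps into compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Nc$ be a compact connected manifold without boundary, and let $0<s<+\infty$ and $1\le p<+\infty$ satisfy $sp<m$. We give a short proof that smooth maps are dense in $W^{s,p}(Q^m;\Nc)$ when $\pi_{[sp]}(\Nc)=\{0\}$, a theorem due in this generality to Detaille. The approximating maps are given by an explicit formula involving two ordinary mollifications and one periodic map onto the skeleton of a grid. A single argument covers all values of $s$ and $p$. It also gives the density of maps with a singular set of dimension $m-[sp]-1$, and it applies to smooth domains.
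\end{abstract}

\section{Introduction}

Let $\Nc\subset\R^\nu$ be a smooth compact connected manifold without boundary, let $Q^m=(-1,1)^m$, and let $0<s<+\infty$ and $1\le p<+\infty$. The maps in $W^{s,p}(Q^m;\R^\nu)$ that lie in $\Nc$ almost everywhere form a metric space $W^{s,p}(Q^m;\Nc)$. The \emph{strong density problem} asks whether each of them is a limit of maps in $C^\infty(\overline Q^m;\Nc)$, that is, of restrictions of smooth maps on $\R^m$ that send $\overline Q^m$ into $\Nc$.

For $sp\ge m$, it is enough to mollify and to project onto $\Nc$ \cite{SU,BN}. For $sp<m$, the answer is negative as soon as the homotopy group $\pi_{[sp]}(\Nc)$ is nontrivial, where $[sp]$ is the integer part of $sp$ \cite{SU,BZ,Esc}. We are concerned with the converse.

\begin{thm}\label{thm:smooth}
Assume that $sp<m$ and $\pi_{[sp]}(\Nc)=\{0\}$. Then every map in $W^{s,p}(Q^m;\Nc)$ is the limit in $W^{s,p}$ of a sequence in $C^\infty(\overline Q^m;\Nc)$.
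\end{thm}

For an arbitrary target, one has to allow singularities. Let $\Rc_i(Q^m;\Nc)$ be the class of $\Nc$-valued maps $w$ that are smooth on $\overline Q^m\setminus\Sigma$, for some finite union $\Sigma$ of $i$-dimensional planes, and satisfy $\abs{D^jw}\le C_j\dist(\cdot,\Sigma)^{-j}$ for all $j\ge1$.

\begin{thm}\label{thm:R}
Assume that $sp<m$. Then every map in $W^{s,p}(Q^m;\Nc)$ is the limit in $W^{s,p}$ of a sequence in $\Rc_{m-[sp]-1}(Q^m;\Nc)$.
\end{thm}

These results go back to Bethuel \cite{Bet} for $s=1$, and Hang and Lin \cite{HL} clarified the role of the domain. Brezis and Mironescu \cite{BM15} treated $0<s<1$. Bousquet, Ponce, and Van Schaftingen \cite{BPVS15} treated integer $s$ by means of four constructions, called opening, adaptive smoothing, thickening, and shrinking; see also \cite{BPVS25}. Detaille \cite{Det} proved fractional estimates for each of the four, and thereby obtained both theorems as stated above. Shorter arguments are available when the lower homotopy groups of $\Nc$ also vanish \cite{Haj,BPVS13,BPVS14,Det24}. To our knowledge, none was known for a general target.

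The proof given here rests on three observations.
\begin{enumerate}[label=(\arabic*)]
\item Instead of varying the scale of mollification, one can pass from a coarse mollification to a fine one by a convex combination. It suffices to make the transition on the skeleton of dimension $[sp]-1$, where Morrey's inequality applies even if $sp$ is an integer.
\item The difference of the two mollifications is small. Its composition with a singular map therefore only needs to be \emph{bounded} on average over translations. This is a linear estimate, which follows from the chain rule and interpolation.
\item The resulting maps have the form $W(x,R(x))$, where $W$ is smooth and $R$ is fixed. Their singularities are removed by inserting a homotopy of $W$.
\end{enumerate}
The argument has no induction on the dimension of faces, no $\VMO$ estimate, and no direct computation of the Gagliardo seminorm of a composition. Apart from textbook facts, it uses only the continuity of superposition operators, which is also needed in \cite{Det}.

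Several ingredients come from earlier work. Good and bad cubes are due to Bethuel \cite{Bet}. Averaging over translations originates with Federer and Fleming \cite{FF}. Brezis and Mironescu \cite{BM15} apply it to homogeneous extensions, in one of their proofs together with interpolation, and this is the closest antecedent of Proposition~\ref{prop:average}. Our map $R$ is a smooth variant of a retraction of White \cite{W86}, see also \cite{BPVS13}, and it plays the part of thickening. Our map $O$ is a rudimentary form of the opening of Brezis and Li \cite{BL}. Continuity on skeletons of dimension less than $p$ is a classical tool for $s=1$ \cite{W88,HL}. Finally, Haj\l asz \cite{Haj} inserts a homotopy near a dual skeleton of the target, as we do in the domain.

Section~\ref{sec:def} contains the preliminaries and an outline. Sections~\ref{sec:collapse} and~\ref{sec:glue} develop the two tools. Theorem~\ref{thm:R} is proved in Section~\ref{sec:R}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}, where we also treat smooth domains. We do not discuss the extensions in \cite{Det} to rougher domains or to maps defined on a manifold.

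\section{Definitions and sketch of the proof}\label{sec:def}

Throughout, $s=k+\sigma$ with $k$ an integer and $0\le\sigma<1$, and $\ell=[sp]$. Thus
\[
\ell\le sp<\ell+1\le m .
\]
We fix $\iota>0$ and $\Pi\in C_c^\infty(\R^\nu;\R^\nu)$ such that $\Pi$ is the nearest point projection onto $\Nc$ on the set $\{\dist(\cdot,\Nc)\le2\iota\}$. We also fix a smooth nondecreasing function $\beta\colon\R\to[0,1]$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,+\infty)$.

The \emph{cubes of the grid} are the sets $\kappa_n=n+[0,1]^m$ with $n\in\Z^m$. The \emph{skeleton} $K^j$ is the set of points with at least $m-j$ integer coordinates, so that $K^{-1}=\varnothing$. A \emph{cubication} $U$ is a finite union of cubes of the grid, and we write $U^j=U\cap K^j$. The \emph{dual skeleton} $T$ is the set of points with at least $\ell+1$ coordinates in $\frac12+\Z$. It is a locally finite union of planes of dimension $m-\ell-1$.

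Here is the outline. We mollify $u$ at two scales $r\ll\eta$, and we rescale so that $\eta$ becomes $1$. Let $b$ be the coarse mollification and $b+f$ the fine one. Then $b$ has bounded derivatives, and the $W^{s,p}$ energy of $f$ is $o(\eta^{sp-m})$. This is exactly the amount of energy that becomes negligible when we scale back. After a suitable translation, $b+f$ is close to $\Nc$ on $K^\ell$. Moreover, outside $o(\eta^{sp-m})$ \emph{bad} cubes, $b$ is close to $\Nc$ and $f$ is uniformly small on $K^{\ell-1}$. We use a map $P\colon\R^m\setminus T\to K^\ell$ to join
\[
b\quad\text{away from the bad cubes}\qquad\text{to}\qquad (b+f)\circ P\quad\text{on the bad cubes},
\]
passing through $b\circ P$. Each bad cube costs a bounded amount of energy, plus a contribution from $f$. The result is close to $\Nc$, and we compose it with $\Pi$.

For maps on $\R^m$, we write
\[
\abs{f}_{s,p}^p=\int_{\R^m}\abs{D^kf}^p\quad\text{if $\sigma=0$,}\qquad
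\abs{f}_{s,p}^p=\iint_{\R^m\times\R^m}\frac{\abs{D^kf(x)-D^kf(y)}^p}{\abs{x-y}^{m+\sigma p}}\dd x\dd y\quad\text{if $\sigma>0$.}
\]
The formula $\norm{f}_{s,p}^p=\norm{f}_{L^p}^p+\abs{f}_{s,p}^p$ defines an equivalent norm on $W^{s,p}(\R^m)$. For $0<\eta\le1$, we have
\begin{equation}\label{eq:scale}
\eta^{m-sp}\norm{f(\eta\,\cdot)}_{s,p}^p=\eta^{-sp}\norm{f}_{L^p}^p+\abs{f}_{s,p}^p\ge\norm{f}_{s,p}^p .
\end{equation}
If every point lies in the support of at most $M$ of the maps $g_n$, then H\"older's inequality under the integral sign gives
\begin{equation}\label{eq:overlap}
\Bigl\lVert\sum_ng_n\Bigr\rVert_{s,p}^p\le(2M)^{p-1}\sum_n\norm{g_n}_{s,p}^p .
\end{equation}

We use the following three analytic facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:K} \emph{Real interpolation} \cite[Chapter~5]{BS}. If $\sigma>0$, then $\norm{f}_{s,p}^p$ is comparable to $\int_0^\infty\Kf(t,f)^p\,t^{-1-\sigma p}\dd t$, where
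\[
\Kf(t,f)=\inf\{\norm{f_0}_{W^{k,p}}+t\norm{f_1}_{W^{k+1,p}}: f=f_0+f_1\}.
\]
\item\label{fact:Morrey} \emph{Morrey's embedding.} If $1\le j<sp$, then $W^{s,p}((0,1)^j)$ embeds continuously into $C^0([0,1]^j)$.
\item\label{fact:comp} \emph{Continuity of superposition} \cite{BM01,MS}, \cite[Section~15.3]{BM21}. If $v_i\to v$ in $W^{s,p}(\R^m;\R^\nu)$ and $\sup_i\norm{v_i}_{L^\infty}<+\infty$, then $\Pi\circ v_i\to\Pi\circ v$ in $W^{s,p}$ on every cube.
\end{enumerate}
When $f\in C_c^\infty$, by density, the infimum in \ref{fact:K} may be restricted to $f_0,f_1\in C_c^\infty$. Note also that, directly from the definition of $\Kf$,
\begin{equation}\label{eq:modulus}
\norm{D^kf(\cdot+h)-D^kf}_{L^p}\le C\,\Kf(\abs h,f).
\end{equation}

We close this section with two elementary lemmas.

\begin{lemma}\label{lem:slice}
If $\Gamma$ is a face of $[0,1]^m$ of dimension $j<sp$, then for every $f\in C_c^\infty(\R^m;\R^\nu)$,
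\[
\int_{\R^m}\max_{z\in\Gamma}\abs{f(y+z)}^p\dd y\le C\norm{f}_{s,p}^p .
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Otherwise, we may assume that $\Gamma=[0,1]^j\times\{0\}$. We apply \ref{fact:Morrey} to $f(y+\cdot)$ on $\Gamma$ and integrate in $y$. This bounds the left-hand side by
\[
C\norm{f}_{W^{k,p}}^p+C\int_{\R^j}\norm{D^kf(\cdot+(h,0))-D^kf}_{L^p}^p\frac{\dd h}{\abs h^{j+\sigma p}},
\]
the integral being present only if $\sigma>0$. We conclude by \eqref{eq:modulus}, polar coordinates, and \ref{fact:K}.
\end{proof}

Fix $\varphi\in C_c^\infty(B_1)$, not necessarily nonnegative, such that $\int\varphi=1$ and $\int z^\alpha\varphi(z)\dd z=0$ for $1\le\abs\alpha\le k$. Set $u_t(x)=\int\varphi(z)u(x+tz)\dd z$. If $u$ is bounded, then
\begin{equation}\label{eq:moll}
\norm{D^ju_t}_{L^\infty}\le C_jt^{-j}\qquad\text{for every $j\ge0$.}
\end{equation}
Here and below, constants may depend on $m$, $s$, $p$, $\Nc$, and $\norm{u}_{L^\infty}$.

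\begin{lemma}\label{lem:moll}
Let $u\in W^{s,p}\cap L^\infty(\R^m;\R^\nu)$. Then
\[
\varepsilon(\eta)=\sup_{0<t\le\eta}\bigl(t^{-sp}\norm{u_t-u}_{L^p}^p+\abs{u_t-u}_{s,p}^p\bigr)\to0\qquad\text{as $\eta\to0$.}
\]
If $u\in\Nc$ almost everywhere in a neighborhood of a compact set $A$, then, for small $t$, the set
\[
E_t=\{x\in A:\dist(u_t(x),\Nc)\ge\iota\}
\]
is covered by at most $C\varepsilon(t)\,t^{sp-m}$ balls of radius $t$.
\end{lemma}

\begin{proof}
As for any mollifier, $\abs{u_t-u}_{s,p}\to0$. By Taylor's formula and the vanishing of the moments of $\varphi$,
\[
\norm{u_t-u}_{L^p}\le Ct^k\sup_{\abs h\le t}\norm{D^ku(\cdot+h)-D^ku}_{L^p}.
\]
The supremum is $o(t^\sigma)$. For $\sigma=0$, this is the continuity of translations. For $\sigma>0$, it follows from \eqref{eq:modulus} and \ref{fact:K}, because $\Kf(\cdot,u)$ is nondecreasing and hence $t^{-\sigma p}\Kf(t,u)^p\le C\int_t^{2t}\Kf(\tau,u)^p\tau^{-1-\sigma p}\dd\tau\to0$.

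Now take a maximal family of points of $E_t$ at mutual distances at least $t$, say $M$ points. The balls of radius $t$ around them cover $E_t$. By \eqref{eq:moll}, for a small constant $c>0$, the concentric balls of radius $ct$ are disjoint and $\dist(u_t,\Nc)\ge\iota/2$ on them. When $t$ is small, we thus have $\abs{u_t-u}\ge\iota/2$ almost everywhere on these balls. Therefore $Mt^m\le C\norm{u_t-u}_{L^p}^p\le C\varepsilon(t)t^{sp}$.
\end{proof}

\section{Collapsing}\label{sec:collapse}

In this section, we construct a map that sends $\R^m\setminus T$ into $K^\ell$, and we estimate compositions with maps of this kind.

Let $\delta_i(x)=\dist(x_i,\frac12+\Z)$, and let $d(x)$ be the $(\ell+1)$-th smallest of the numbers $\delta_1(x),\dots,\delta_m(x)$. This is the distance from $x$ to $T$ in the maximum norm. We have $d\le\frac12$, and
\begin{equation}\label{eq:volume}
\abs{\kappa_n\cap\{d\le t\}}\le Ct^{\ell+1}.
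\end{equation}
A smooth map $\Phi$ on $\R^m\setminus T$ is called \emph{tame} if $\abs{D^j\Phi}\le C_jd^{-j}$ for every $j\ge1$. The identity is tame, and so are sums of tame maps and products of bounded tame maps. By the chain rule, $G\circ\Phi$ is tame if $\Phi$ is tame and $G$ is a smooth map whose derivatives of positive order are bounded on the range of $\Phi$. In each case, the new constants depend only on the bounds that are assumed.

\begin{lemma}\label{lem:R}
There exist smooth maps $\lambda\colon\R^m\setminus T\to\R$ and $R\colon\R^m\setminus T\to\R^m$ such that
\begin{enumerate}[label=(\roman*)]
\item $cd\le\lambda\le d/2$ for some $c>0$, and $\abs{D^j\lambda}\le C_jd^{1-j}$ for every $j\ge1$;
\item $R$ is tame, and for every $n\in\Z^m$ we have $R(\cdot+n)=R+n$ and $R(\kappa_n\setminus T)\subset\kappa_n\cap K^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each set $I\subset\{1,\dots,m\}$ with $\ell+1$ elements, let $q_I(x)=\sum_{i\in I}\cos^2(\pi x_i)$. Define
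\[
\lambda=\frac1{2\pi\sqrt m}\Bigl(\sum_I\frac1{q_I}\Bigr)^{-1/2}.
\]
Since $2\delta_i\le\abs{\cos(\pi x_i)}\le\pi\delta_i$, we have $4d^2\le\min_Iq_I\le\pi^2md^2$, whence $cd\le\lambda\le d/2$. From $\abs{D^jq_I}\le C_jq_I^{1-j/2}$ we get $\abs{D^j(1/q_I)}\le C_jd^{-2-j}$, and (i) follows by the chain rule.

For $x\in\kappa_n\setminus T$, set
\[
R_i(x)=n_i+\beta\Bigl(\frac{x_i-n_i-\frac12}{\lambda(x)}\Bigr),\qquad i=1,\dots,m.
\]
Whenever $\delta_i(x)\ge\lambda(x)$, the number $R_i(x)$ is the integer nearest to $x_i$. As $\lambda\le\frac14$, this shows that $R_i$ is locally constant near the hyperplanes $\{x_i\in\Z\}$, so $R$ is well defined and smooth. It also shows that $R(x)\in K^\ell$, since at least $m-\ell$ indices satisfy $\delta_i(x)\ge d(x)$. Where $\delta_i\le\lambda$, the $j$-th derivative of the argument of $\beta$ is at most $C_jd^{-j}$ by (i). Hence $R$ is tame. Finally, $R(x)\in\kappa_n$ by definition, and $R(\cdot+n)=R+n$ because $\lambda$ is $\Z^m$-periodic.
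\end{proof}

We record a consequence of (i). For $t>0$, the function $\beta(\lambda/t-1)$ is locally constant outside the set $\{t\le\lambda\le2t\}$, on which $d$ is comparable to $t$. Therefore,
\begin{equation}\label{eq:cutoff}
\text{$\beta(\lambda/t-1)$ is tame, with constants independent of $t$.}
\end{equation}

The next proposition is the only estimate that we need for singular maps.

\begin{prop}\label{prop:average}
Let $\zeta\colon\R^m\setminus T\to\R$ be bounded and tame, and let $\Phi\colon\R^m\setminus T\to\R^m$ be tame. Assume that $\zeta$ vanishes outside $M$ cubes of the grid, and also on $\{\lambda>\tau\}$ for some $0<\tau\le1$. Then, for every $f\in C_c^\infty(\R^m;\R^\nu)$,
\begin{equation}\label{eq:average}
\int_{\R^m}\norm{\zeta\,f(y+\Phi)}_{s,p}^p\dd y\le CM\tau^{\ell+1-sp}\norm{f}_{s,p}^p .
\end{equation}
Moreover, $\zeta\in W^{s,p}(\R^m)$ and
\begin{equation}\label{eq:tame}
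\norm{\zeta}_{s,p}^p\le CM\tau^{\ell+1-sp}.
\end{equation}
The constant depends on $\zeta$ and $\Phi$ only through $\sup\abs\zeta$ and their tameness constants.
\end{prop}

The choice $\tau=1$ is always allowed, since $\lambda\le\frac14$.

\begin{proof}
On $\R^m\setminus T$, we have $\zeta=\sum_{i\ge0}\zeta_i$, where
\[
\zeta_i=\zeta\cdot\bigl(\beta(2^{i+1}\lambda-1)-\beta(2^i\lambda-1)\bigr).
\]
The function $\zeta_i$ extends by zero to a smooth function on $\R^m$, supported in $\{2^{-i-1}\le\lambda\le2^{-i+1}\}$. It vanishes identically unless $2^{-i}\le2\tau$. By \eqref{eq:volume}, its support has measure at most $\mu_i=CM2^{-i(\ell+1)}$.

Fix $i$, and consider the linear operators $L_yf=\zeta_i\,f(y+\Phi)$. On the support of $\zeta_i$, the chain rule and \eqref{eq:cutoff} give
\[
\abs{D^j(L_yf)(x)}\le C2^{ij}\sum_{q=0}^j\abs{D^qf(y+\Phi(x))}.
\]
Integrating the $p$-th power first in $y$ and then in $x$, we find
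\begin{equation}\label{eq:integer}
\int_{\R^m}\norm{L_yf}_{W^{j,p}}^p\dd y\le C\mu_i2^{ijp}\norm{f}_{W^{j,p}}^p\qquad\text{for $j=k$ and $j=k+1$.}
\end{equation}
We claim that
\begin{equation}\label{eq:layer}
\int_{\R^m}\norm{L_yf}_{s,p}^p\dd y\le C\mu_i2^{isp}\norm{f}_{s,p}^p .
\end{equation}
If $\sigma=0$, this is \eqref{eq:integer}. If $\sigma>0$, we apply \eqref{eq:integer} to both terms of a decomposition $f=f_0+f_1$ and take the infimum, which yields
\[
\int_{\R^m}\Kf(t,L_yf)^p\dd y\le C\mu_i2^{ikp}\,\Kf(2^it,f)^p .
\]
Integrating against $t^{-1-\sigma p}\dd t$ and using \ref{fact:K}, we obtain \eqref{eq:layer}.

Since $sp<\ell+1$, we have
\[
\sum_{2^{-i}\le2\tau}(\mu_i2^{isp})^{1/p}\le C(M\tau^{\ell+1-sp})^{1/p}.
\]
By Minkowski's inequality, the series $\sum_i\zeta_if(y+\Phi)$ therefore converges in $W^{s,p}(\R^m)$ for almost every $y$, and its sum satisfies \eqref{eq:average}. Taking $\Phi=0$ and any fixed $f\ne0$ gives \eqref{eq:tame}.
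\end{proof}

\section{Gluing}\label{sec:glue}

We now join the two maps $b$ and $b+f$ from the outline. We need cutoff functions on $K^\ell$ whose transition region is sent into $K^{\ell-1}$.

Define $\psi\colon\R\to\R$ by $\psi(t)=n+\beta(2(t-n)-1)$ for $t\in[n,n+1]$ and $n\in\Z$. This function is smooth and equals $n$ on $[n,n+\frac12]$. Set
\[
O(z)=(\psi(z_1),\dots,\psi(z_m)),\qquad P=O\circ R .
\]
The map $O$ commutes with integer translations and sends $\kappa_n\cap K^\ell$ into itself. Hence $P$ has all the properties listed for $R$ in Lemma~\ref{lem:R}(ii). In particular, $P-\id$ is bounded and tame.

Next, let $\theta(z)=\prod_{i=1}^m\bigl(\beta(2z_i)-\beta(2z_i-2)\bigr)$. This function is nonnegative, it vanishes outside $(0,\frac32)^m$, and $\sum_{n\in\Z^m}\theta(\cdot-n)=1$. For $S\subset\Z^m$, set
\[
\chi_S=\sum_{n\in S}\theta(\cdot-n).
\]
The derivatives of $\chi_S$ are bounded independently of $S$.

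\begin{lemma}\label{lem:cut}
Let $n,n'\in\Z^m$ and $z\in\kappa_n$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta(z-n')>0$, then $n'\in n-\{0,1\}^m$ and $O(z)\in\kappa_{n'}$.
\item If $z\in K^\ell$ and $0<\chi_S(z)<1$, then $O(z)\in K^{\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $z-n'\in(0,\frac32)^m$, and $\psi$ maps $(0,\frac32)$ into $[0,1]$. In (ii), some coordinate $z_i$ lies in $(0,\frac12)+\Z$, for otherwise $\theta(z-n')\in\{0,1\}$ for every $n'$. This coordinate is not an integer, whereas $\psi(z_i)$ is. Since $\psi$ fixes the integers, $O(z)$ has at least one more integer coordinate than $z$.
\end{proof}

For $f\in C_c^\infty(\R^m;\R^\nu)$ and $y\in\R^m$, we measure the size of $f$ near $y$ by
\[
e_f(y)=\norm{(\theta\circ R)\,f(y+P)}_{s,p}^p+\max_{z\in\kappa_0\cap K^{\ell-1}}\abs{f(y+z)}^p ,
\]
where the maximum is omitted if $\ell=0$. The function $\theta\circ R$ is bounded and tame, and it vanishes outside $[0,2]^m$ by Lemma~\ref{lem:cut}(i). Since $\ell-1<sp$, Proposition~\ref{prop:average} and Lemma~\ref{lem:slice} give
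\begin{equation}\label{eq:e}
\int_{\R^m}e_f\le C\norm{f}_{s,p}^p .
\end{equation}

To a cubication $U$, we associate the compact set
\[
X(U)=\bigcup_{\kappa_n\subset U}\kappa_n\times(\kappa_n\cap K^\ell)\subset\R^m\times\R^m .
\]
It contains $(x,R(x))$ for every $x\in U\setminus T$.

\begin{prop}\label{prop:glue}
Let $U$ be a cubication, let $b,f\in C_c^\infty(\R^m;\R^\nu)$, and assume that $\dist(b+f,\Nc)<\iota$ on $U^\ell$. Let $M$ be the number of cubes of the grid that meet $E=\{x\in U:\dist(b(x),\Nc)\ge\iota\}$. Then there exists a smooth map $V\colon\R^m\times\R^m\to\R^\nu$ such that
\begin{enumerate}[label=(\roman*)]
\item $\abs V\le\norm{b}_{L^\infty}+\norm{f}_{L^\infty}$;
\item $\dist(V,\Nc)<2\iota$ on $X(U)$;
\item the map $v(x)=V(x,R(x))$ satisfies $\norm{v-b}_{s,p}^p\le C\bigl(M+\sum_{n\in\Z^m}e_f(n)\bigr)$.
\end{enumerate}
The constant is independent of $U$ and $f$, and it depends on $b$ only through bounds for $\norm{D^jb}_{L^\infty}$, $j\ge0$.
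\end{prop}

\begin{proof}
We say that $n\in\Z^m$ is \emph{bad} if $\kappa_n$ meets $E$ or if $e_f(n)\ge\iota^p$. The set $S$ of bad indices is finite, with
\begin{equation}\label{eq:card}
\card S\le M+\iota^{-p}\sum_ne_f(n).
\end{equation}
Let $S'=S+\{-1,0,1\}^m$, and define
\begin{equation}\label{eq:V}
V(x,z)=b\bigl(x+\chi_{S'}(x)(O(z)-x)\bigr)+\chi_S(z)\,f(O(z)).
\end{equation}
Assertion (i) is clear.

To prove (ii), let $x\in\kappa_n\subset U$ and $z\in\kappa_n\cap K^\ell$. The point $y=O(z)$ lies in $\kappa_n\cap K^\ell\subset U^\ell$. If $n-\{0,1\}^m$ contains no bad index, then $\chi_S(z)=0$ by Lemma~\ref{lem:cut}(i), and $n\notin S$. Thus $V(x,z)$ is a value of $b$ on $\kappa_n$, and it is within $\iota$ of $\Nc$.

Otherwise, $n-\{0,1\}^m\subset S'$. Then $\chi_{S'}(x)=1$, and
\[
V(x,z)=b(y)+\chi_S(z)f(y).
\]
If $\chi_S(z)=1$, this point is within $\iota$ of $\Nc$ by assumption. If $\chi_S(z)<1$, then $\theta(z-n')>0$ for some $n'\notin S$. By Lemma~\ref{lem:cut}(i), $y\in\kappa_{n'}$, so $\dist(b(y),\Nc)<\iota$. By Lemma~\ref{lem:cut}(ii), either $\chi_S(z)=0$, or $y\in\kappa_{n'}\cap K^{\ell-1}$, in which case $\abs{f(y)}^p\le e_f(n')<\iota^p$. This proves (ii).

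For (iii), we use the fact that $R$ and $P$ commute with integer translations to write
\[
v-b=h+\sum_{n\in S}g_n(\cdot-n),
\]
where
\[
h=b\circ\bigl(\id+\chi_{S'}(P-\id)\bigr)-b,\qquad g_n=(\theta\circ R)\,f(n+P).
\]
The map $h$ is bounded and tame, with constants independent of $S$, and it vanishes outside at most $6^m\card S$ cubes. Applying \eqref{eq:tame} to its components, we get $\norm{h}_{s,p}^p\le C\card S$. Each $g_n$ is supported in $[0,2]^m$, and $\norm{g_n}_{s,p}^p\le e_f(n)$. Now (iii) follows from \eqref{eq:overlap} and \eqref{eq:card}.
\end{proof}

\section{\texorpdfstring{Density of the class $\Rc$}{Density of the class R}}\label{sec:R}

It remains to choose the fine scale and the position of the grid.

\begin{prop}\label{prop:main}
Let $u\in W^{s,p}\cap L^\infty(\R^m;\R^\nu)$ have compact support, and assume that $u\in\Nc$ almost everywhere in a neighborhood of a compact set $A$. For every small $\eta>0$, there exist $a\in[0,1]^m$ and a smooth map $W\colon\R^m\times\R^m\to\R^\nu$, both depending on $\eta$, with the following properties. Let $\Lambda(x)=\eta(a+x)$, and let $U$ be the union of the cubes of the grid contained in $\Lambda^{-1}(A)$. Then $W(X(U))\subset\Nc$, and the maps $w_\eta$ defined by
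\[
w_\eta(\Lambda(x))=W(x,R(x))
\]
converge to $\Pi\circ u$ in $W^{s,p}$ on every cube as $\eta\to0$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:moll}. Fix a small $\eta>0$.

\emph{Step 1: The fine scale.} The set of $a\in[0,1]^m$ for which $a+K^\ell$ meets a given ball of radius $\rho$ has measure at most $C\rho^{m-\ell}$. Indeed, $m-\ell$ coordinates of $a$ must then be within $\rho$ of those of the center, modulo $1$. By Lemma~\ref{lem:moll}, for $0<r<\eta$, the set of $a\in[0,1]^m$ such that $\eta(a+K^\ell)$ meets $E_r$ thus has measure at most
\[
C\varepsilon(r)\,r^{sp-m}(r/\eta)^{m-\ell}=C\eta^{\ell-m}\varepsilon(r)\,r^{sp-\ell}.
\]
Since $\ell\le sp$, this tends to $0$ as $r\to0$. We fix $r\in(0,\eta)$ for which it is at most $\frac13$.

\emph{Step 2: The translation.} Let $F(x)=u_r(\eta x)-u_\eta(\eta x)$. By \eqref{eq:e}, \eqref{eq:scale}, and the definition of $\varepsilon(\eta)$,
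\[
\int_{[0,1]^m}\sum_{n\in\Z^m}e_F(a+n)\dd a=\int_{\R^m}e_F\le C\norm{F}_{s,p}^p\le C\varepsilon(\eta)\,\eta^{sp-m}.
\]
By Markov's inequality and Step~1, we may choose $a\in[0,1]^m$ such that both
\begin{equation}\label{eq:choice}
\Lambda(K^\ell)\cap E_r=\varnothing\qquad\text{and}\qquad\sum_ne_F(a+n)\le C\varepsilon(\eta)\,\eta^{sp-m}.
\end{equation}

\emph{Step 3: Conclusion.} Set $b=u_\eta\circ\Lambda$ and $f=F(a+\cdot)$, so that $b+f=u_r\circ\Lambda$ and $e_f(n)=e_F(a+n)$. By \eqref{eq:moll}, the norms $\norm{D^jb}_{L^\infty}$ and $\norm{f}_{L^\infty}$ are bounded independently of $\eta$. By \eqref{eq:choice}, $\dist(b+f,\Nc)<\iota$ on $U^\ell$. We may therefore apply Proposition~\ref{prop:glue}. The set $E$ in that proposition is contained in $\Lambda^{-1}(E_\eta)$, so Lemma~\ref{lem:moll} gives $M\le C\varepsilon(\eta)\eta^{sp-m}$. We obtain maps $V$ and $v$ with
\[
\norm{v-b}_{s,p}^p\le C\varepsilon(\eta)\,\eta^{sp-m}.
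\]
By \eqref{eq:scale}, this implies that $\norm{v\circ\Lambda^{-1}-u_\eta}_{s,p}^p\le C\varepsilon(\eta)$. Hence the maps $v\circ\Lambda^{-1}$ converge to $u$ in $W^{s,p}(\R^m)$ as $\eta\to0$, and they are uniformly bounded.

Let $W=\Pi\circ V$. Then $W(X(U))\subset\Nc$ by Proposition~\ref{prop:glue}(ii), and $w_\eta=\Pi\circ v\circ\Lambda^{-1}$ converges to $\Pi\circ u$ by \ref{fact:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $u\in W^{s,p}(Q^m;\Nc)$. The maps $u(\cdot/\gamma)$ converge to $u$ in $W^{s,p}(Q^m)$ as $\gamma\searrow1$, so we may assume that $u$ is an $\Nc$-valued $W^{s,p}$ map on a cube $\gamma Q^m$ with $\gamma>1$. Let $A=\gamma'\overline Q^m$ with $1<\gamma'<\gamma$. We multiply $u$ by a function in $C_c^\infty(\gamma Q^m)$ that equals $1$ near $A$, and we apply Proposition~\ref{prop:main}. Then $w_\eta\to u$ in $W^{s,p}(Q^m)$.

For small $\eta$, the cubication $U$ is a product of intervals that contains $\Lambda^{-1}(\overline Q^m)$ in its interior. On $U\setminus T$, the map $w_\eta\circ\Lambda=W(\cdot,R)$ is smooth and $\Nc$-valued. Its $j$-th derivative is bounded there by $C_jd^{-j}$, with $C_j$ depending on $\eta$, because $R$ is tame and $X(U)$ is compact. On $U$, the function $d$ is comparable to the distance to the finitely many planes of $T$ that meet $U$. Hence $w_\eta\in\Rc_{m-\ell-1}(Q^m;\Nc)$.
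\end{proof}

\section{Density of smooth maps}\label{sec:smooth}

The special form of the maps $w_\eta$ allows us to remove their singularities directly.

\begin{prop}\label{prop:fill}
Let $U$ be a cubication, and let $W\colon\R^m\times\R^m\to\R^\nu$ be a smooth map with $W(X(U))\subset\Nc$. Assume that the map $g_0\colon U^\ell\to\Nc$ given by $g_0(z)=W(z,z)$ has a continuous extension $g\colon U\to\Nc$. Then there exist smooth maps $w^\tau\colon\R^m\to\R^\nu$ with $w^\tau(U)\subset\Nc$ such that, as $\tau\to0$, $w^\tau\to W(\cdot,R)$ in $W^{s,p}$ on every open set compactly contained in the interior of $U$.
\end{prop}

\begin{proof}
Write $X=X(U)$ and $w=W(\cdot,R)$. If $(x,z)\in X$ and $x'$ lies on the segment $[x,z]$, then $(x',z)\in X$. Moving along this segment, we can deform $g(x)$ to $g(z)=W(z,z)$, and then $W(z,z)$ to $W(x,z)$. This gives a continuous map $G\colon X\times[0,1]\to\Nc$ with $G(x,z,0)=g(x)$ and $G(x,z,1)=W(x,z)$.

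Choose polynomial maps $\tilde G$ and $\tilde g$ that are within $\iota/2$ of $G$ on $X\times[0,1]$ and of $g$ on $U$, respectively. Set
\[
H(x,z,t)=\Pi\Bigl(\tilde G(x,z,t)+(1-t)\bigl(\tilde g(x)-\tilde G(x,z,0)\bigr)+t\bigl(W(x,z)-\tilde G(x,z,1)\bigr)\Bigr).
\]
On $X\times[0,1]$, the argument of $\Pi$ is within $2\iota$ of $G$, so the smooth map $H$ takes its values in $\Nc$ there. Moreover, $H(x,z,0)=\Pi(\tilde g(x))$ everywhere, and $H(x,z,1)=W(x,z)$ on $X$.

For $0<\tau\le1$, define
\[
w^\tau(x)=H\Bigl(x,\,R(x),\,\beta\Bigl(\frac{2\lambda(x)}{\tau}-1\Bigr)\Bigr).
\]
This map equals $\Pi\circ\tilde g$ where $\lambda\le\tau/2$, and thus extends smoothly across $T$. It sends $U$ into $\Nc$, and it equals $w$ on $U\cap\{\lambda\ge\tau\}$. Let $\xi$ be a smooth function with compact support in the interior of $U$. By \eqref{eq:cutoff}, the maps $\xi(w^\tau-w)$ are bounded and tame, uniformly in $\tau$. Therefore, by \eqref{eq:tame},
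\[
\norm{\xi(w^\tau-w)}_{s,p}^p\le C\tau^{\ell+1-sp},
\]
where $C$ does not depend on $\tau$. The right-hand side tends to $0$.
\end{proof}

The topological step is the standard one from \cite{HL}. It relies on the homotopy extension property and on the cellular approximation theorem \cite[Proposition~0.16 and Theorem~4.8]{Hat}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
It suffices to approximate each of the maps $w_\eta$ from the proof of Theorem~\ref{thm:R}. By Proposition~\ref{prop:fill}, we only have to extend $g_0\colon U^\ell\to\Nc$ continuously to $U$.

Since $\pi_\ell(\Nc)=\{0\}$, the map $g_0$ extends to every face of dimension $\ell+1$, and hence to $U^{\ell+1}$. For $\ell=0$, this is the connectedness of $\Nc$. As $U$ is convex, the inclusion $U^\ell\subset U$ is homotopic to a constant map onto a vertex. By cellular approximation, the homotopy can be taken with values in $U^{\ell+1}$. Thus $g_0$ is homotopic to a constant, and it extends to $U$ by the homotopy extension property.
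\end{proof}

We finish with smooth domains, for which the topology of the domain matters \cite{HL}. The following statement is also contained in \cite{Det}.

\begin{thm}\label{thm:domain}
Let $\Omega\subset\R^m$ be a smooth bounded domain, and let $sp<m$. Then $\Rc_{m-\ell-1}(\Omega;\Nc)$ is dense in $W^{s,p}(\Omega;\Nc)$. Assume in addition that, for some triangulation of $\overline\Omega$, every continuous map from the $\ell$-skeleton to $\Nc$ extends continuously to $\overline\Omega$. Then $C^\infty(\overline\Omega;\Nc)$ is dense in $W^{s,p}(\Omega;\Nc)$.
\end{thm}

\begin{proof}
Let $(\Psi_t)$ be the flow of a compactly supported smooth vector field that points strictly outward on $\partial\Omega$. Given $u\in W^{s,p}(\Omega;\Nc)$, the maps $u\circ\Psi_{-3t}$ converge to $u$ in $W^{s,p}(\Omega)$ as $t\searrow0$. We fix $t>0$, cut off $u\circ\Psi_{-3t}$ outside a neighborhood of $A=\Psi_{2t}(\overline\Omega)$, and apply Proposition~\ref{prop:main}. The first assertion follows as in the proof of Theorem~\ref{thm:R}.

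The extension hypothesis implies that $\pi_\ell(\Nc)=\{0\}$. Indeed, pick an $\ell$-face of an $(\ell+1)$-simplex. Any class in $\pi_\ell(\Nc)$ is represented on the boundary of this simplex by a map that is defined on the whole $\ell$-skeleton and is constant outside that face. Consequently, the map $g_0(z)=W(z,z)$ extends from $U^\ell$ to $U^{\ell+1}$.

Let $Y=\Lambda^{-1}(\Psi_t(\overline\Omega))$, with the triangulation inherited from $\overline\Omega$, and let $U_0$ be the union of the cubes of the grid contained in $Y$. For small $\eta$, we have $U_0\subset Y\subset U$, and $\Lambda^{-1}(\overline\Omega)$ lies in the interior of $U_0$. Let $i\colon U_0\to Y$ and $j\colon Y\to U$ be cellular maps homotopic to the inclusions. By hypothesis, the restriction of $g_0\circ j$ to the $\ell$-skeleton of $Y$ extends to a continuous map $g_1\colon Y\to\Nc$. By cellular approximation, the restriction of $j\circ i$ to $U_0^\ell$ is homotopic to the inclusion within $U^{\ell+1}$. Hence, on $U_0^\ell$, the map $g_0$ is homotopic to $g_0\circ j\circ i=g_1\circ i$. Since $g_1\circ i$ is defined on all of $U_0$, the restriction of $g_0$ to $U_0^\ell$ extends to $U_0$. Proposition~\ref{prop:fill}, applied to $U_0$, completes the proof.
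\end{proof}

\end{document}
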